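\documentclass[oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\pass}{pass}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\rs}{\mathord{\upharpoonright}}

\begin{document}
\title[A Linked Analogue of Random Real Forcing]{A Linked and Complete Analogue of Random Real Forcing for Inaccessible Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

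\begin{abstract}
Random Real forcing is bounding and is $\sigma$-$n$-linked for every $n$. We construct a parallel forcing for an inaccessible $\lambda$: it adds a $\lambda$-real, is $<\lambda$-complete and $\lambda$-bounding, and for every $\theta<\lambda$ it is a union of $\lambda$ many $\theta$-linked sets. The construction uses one combinatorial principle. This principle holds at weakly compact cardinals and at every inaccessible of $L$, and it can be forced at any inaccessible with $2^\lambda$ arbitrarily large. In $L$, such a forcing exists exactly at the inaccessible cardinals. We also point out an error in the construction of Cohen and Shelah, and show that the diamond hypotheses used so far do not suffice for a linked forcing.
\end{abstract}
\maketitle

\section*{Introduction}

Cohen forcing and Random Real forcing both satisfy the countable chain condition, but only the second is bounding. Cohen forcing has an evident version for an uncountable regular $\lambda$. For Random Real forcing one asks instead for a forcing with the parallel properties: it should add a $\lambda$-real, satisfy the $\lambda^+$-chain condition, be $<\lambda$-complete at least strategically, and be $\lambda$-bounding.

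Shelah \cite{Sh} found such a forcing for weakly compact $\lambda$. Its chain condition holds for a strong reason, as in the classical case: conditions with the same trunk are compatible, so the forcing is $\lambda$-linked. Two constructions were then given for other inaccessibles. Friedman and Laguzzi \cite{FL} obtain a $<\lambda$-complete, $\lambda^+$-c.c., $\lambda$-bounding forcing from $\Diamond_{\lambda^+}(\mathrm{cof}\,\lambda)$, an assumption which implies $2^\lambda=\lambda^+$. Cohen and Shelah \cite{CS} assume $\Diamond_{S_*}$ for a stationary $S_*\subseteq\lambda$ that reflects only in inaccessibles. They claim a strategically complete, $\lambda$-bounding forcing which is again linked by trunks, and leave open whether it can be made $<\lambda$-complete.

The compatibility claim on which the chain condition in \cite{CS} rests is false (Remark \ref{gap}). Moreover, no change in the construction can give a linked forcing from that hypothesis (Theorem \ref{levy}). We replace the hypothesis by the existence of a \emph{compact guessing family} (Definition \ref{family}), and obtain a conclusion stronger than those stated in \cite{CS} and \cite{FL}.

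\begin{mainthm}
Let $\lambda$ be inaccessible. If there is a compact guessing family on $\lambda$, then there is a forcing that adds a $\lambda$-real, is $<\lambda$-complete, is $(\lambda,\theta)$-linked for every $\theta<\lambda$, and is $\lambda$-bounding. Such a family exists in each of the following cases:
\begin{enumerate}
\item $\lambda$ is weakly compact;
\item after a $<\lambda$-directed complete $\lambda^+$-c.c. forcing over any ground model, which can be chosen to make $2^\lambda$ arbitrarily large;
\item $\mathscr P(\lambda)\subseteq L[A]$ for some $A\subseteq\lambda$; in particular when $V=L$.
\end{enumerate}
\end{mainthm}

Case (1) recovers the theorem of \cite{Sh}. Case (2) applies, for example, to the first inaccessible with $2^\lambda>\lambda^+$, where neither \cite{Sh} nor \cite{FL} applies. In case (3) the chain condition of \cite{FL} is strengthened to linkedness.

Section \ref{limits} shows that neither hypothesis of the Main Theorem can simply be dropped. Among the uncountable $\lambda=\lambda^{<\lambda}$, inaccessibility is necessary. Also, relative to two inaccessibles, the hypotheses of both \cite{CS} and \cite{FL} can hold while no linked forcing of this kind exists. We do not decide here whether the hypothesis of \cite{CS} gives a forcing that is merely $\lambda^+$-c.c.

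Pruning a tree by predense sets of smaller forcings, on a nowhere stationary set of levels, is the method of \cite{Sh}. Letting guesses supply these predense sets is the idea of \cite{CS}. The new point is that the admissible sets of guesses form a compact family, and this makes maximal antichains reflect. Such a family is a relative of a Kurepa tree without Aronszajn subtrees. Our existence proofs build on the elementary submodel arguments known for those trees, due to Jensen in $L$ and to Todor\v cevi\'c for generic trees; see \cite{To81}.

\medskip\noindent Notation:
\begin{enumerate}
\item $p\le q$ means that $q$ is the stronger condition;
\item $\lg(\eta)$ is the length of $\eta$, and $\eta\trianglelefteq\nu$ means that $\eta$ is an initial segment of $\nu$;
\item $\alpha\vee\beta$ is the maximum of two ordinals, and inaccessible means strongly inaccessible.
\end{enumerate}

\section{Preliminaries}

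\begin{defn}\label{resemble}
Let $\lambda$ be regular uncountable and let $\Q$ be a forcing.
\begin{enumerate}
\item $\Q$ is \emph{$<\lambda$-complete} if increasing sequences of length $<\lambda$ have upper bounds.
\item $\Q$ is \emph{$\alpha$-strategically complete} if, above any given condition, COM has a strategy to survive $\alpha$ rounds of the following game. The players COM and INC build an increasing sequence, and in each round COM moves first. It is \emph{$<\lambda$-strategically complete} if this holds for all $\alpha<\lambda$.
\item $\Q$ is \emph{$(\lambda,\theta)$-linked} if it is a union of $\lambda$ sets, in each of which any $\theta$ members have a common upper bound in $\Q$. For $\theta=2$ we say \emph{$\lambda$-linked}; this implies the $\lambda^+$-c.c.
\item $\Q$ is \emph{$\lambda$-bounding} if it forces that each function from $\lambda$ to $\lambda$ is everywhere below one from the ground model.
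\item $\Q$ \emph{strongly resembles Random Real forcing for $\lambda$} if it adds a new member of ${}^\lambda2$, is $<\lambda$-complete, is $(\lambda,\theta)$-linked for all $\theta<\lambda$, and is $\lambda$-bounding.
\end{enumerate}
\end{defn}

\begin{defn}
As in \cite{CS}, a set of ordinals $S$ is \emph{tenuous} if $S\cap\beta$ is non-stationary in $\beta$ whenever $\cf(\beta)>\omega$.
\end{defn}

The next two facts are used only in Subsection \ref{inL}. A $\square_\lambda$-sequence assigns to each limit $\gamma<\lambda^+$ a club $c_\gamma\subseteq\gamma$ of order type $\le\lambda$, so that $c_\beta=c_\gamma\cap\beta$ for every limit point $\beta<\gamma$ of $c_\gamma$. We also put $c_{\gamma+1}=\{\gamma\}$.

\begin{fact}[Jensen]\label{square}
If $A\subseteq\lambda$ and $\mathscr P(\lambda)\subseteq L[A]$, then there are a $\square_\lambda$-sequence and a $\Sigma_1$ formula $\varphi$ such that, for limit $\gamma$, $c=c_\gamma$ iff $L_{\lambda^+}[A]\models\varphi(c,\gamma,\lambda,A)$.
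\end{fact}

This is the sequence constructed in \cite[\S5]{Je} (see also \cite[IV.5]{De}), relativized to $A$. It is $\Sigma_1$ because $c_\gamma$ is computed uniformly from any sufficiently long initial segment of the hierarchy in which $\gamma$ has size at most $\lambda$.

\begin{fact}[{Todor\v cevi\'c \cite[\S9.1]{To07}}]\label{rho}
For regular $\lambda$ and such a sequence, define $\rho(\gamma,\gamma)=0$ and, for $\beta<\gamma<\lambda^+$,
\[
\rho(\beta,\gamma)=\sup\bigl(\{\otp(c_\gamma\cap\beta),\ \rho(\beta,\min(c_\gamma\setminus\beta))\}\cup\{\rho(\xi,\beta):\xi\in c_\gamma\cap\beta\}\bigr).
\]
Then $\rho$ takes values below $\lambda$, and:
\begin{enumerate}
\item $|\{\beta\le\gamma:\rho(\beta,\gamma)\le\epsilon\}|\le|\epsilon|+\aleph_0$ for $\epsilon<\lambda$;
\item if $\beta\le\beta'\le\gamma$ and $\rho(\beta',\gamma)\le\epsilon$, then $\rho(\beta,\gamma)\vee\epsilon=\rho(\beta,\beta')\vee\epsilon$.
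\end{enumerate}
\end{fact}

Clause (2) restates the two subadditivity inequalities for $\rho$.

\section{A New $\lambda$-Real from a Compact Guessing Family}

In this section and the next, $\lambda$ is inaccessible.

\subsection{Guesses and Thin Sets}

\begin{defn}
A \emph{guess} is a pair $(\delta,a)$, where $\delta$ is a limit ordinal, $\omega<\delta<\lambda$, and $a\subseteq V_\delta$. Its \emph{level} is $\delta$. Let $k$ be a set of guesses.
\begin{enumerate}
\item $\lev(k)$ is the set of levels of members of $k$. The sets $k\rs\alpha$ and $k^{>\alpha}$ consist of the members of level $<\alpha$ and of level $>\alpha$ respectively. We write $k\subseteq^*l$ if $k^{>\alpha}\subseteq l$ for some $\alpha<\lambda$.
\item $k$ is \emph{thin} if $\lev(k)$ is tenuous and, for each infinite cardinal $\theta<\lambda$, at most $\theta$ members of $k$ have a level of cofinality $\le\theta$.
\item An ordinal $\epsilon$ is \emph{$k$-clean} if $\epsilon\notin\lev(k)$ and every level of $k$ above $\epsilon$ has cofinality $\ge\epsilon$.
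\end{enumerate}
\end{defn}

\begin{claim}\label{unions}\leavevmode
\begin{enumerate}
\item Subsets and finite unions of thin sets are thin.
\item Let $\theta<\lambda$ be an infinite cardinal. A union of $\theta$ thin sets, all of whose levels have cofinality $\ge\theta$, is thin.
\item If $k$ is thin, then there is a club of $k$-clean ordinals in $\lambda$.
\end{enumerate}
\end{claim}
\begin{proof}
Clause (1) and the counting demand in (2) are immediate. For tenuousness in (2), let $\cf(\beta)>\omega$. If $\cf(\beta)>\theta$, intersect $\theta$ clubs of $\beta$. Otherwise $\beta$ has a club of points of cofinality $<\theta$.

For (3), the levels of cofinality $\le\theta$ are bounded in $\lambda$ for each $\theta$. Take the limit cardinals that are closed under these bounds and lie in a fixed club disjoint from $\lev(k)$.
\end{proof}

\begin{defn}\label{family}
A \emph{compact guessing family} on $\lambda$ is a family $\K$ of thin sets with the following properties.
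\begin{enumerate}
\item[(K1)] For every $\theta<\lambda$, each sequence $\langle\bar k^j:j<\lambda\rangle$ in ${}^\theta\K$ has a \emph{cluster point} $\bar k\in{}^\theta\K$. This means that for each $\alpha<\lambda$ there are unboundedly many $j$ with $\bar k^j\rs\alpha=\bar k\rs\alpha$, the restriction being taken coordinatewise.
\item[(K2)] Any $\lambda$ members of $\K$ have a $\subseteq^*$-upper bound in $\K$.
\item[(K3)] For each $B\subseteq V_\lambda$ and club $E\subseteq\lambda$ there is $k\in\K$ such that $(\delta,B\cap V_\delta)\in k$ for unboundedly many $\delta\in E$.
\end{enumerate}
\end{defn}

Fix such a family for the rest of this section.

\subsection{Defining the Forcing}

\begin{defn}\label{maindef}
By induction on the limit ordinals $\delta\in(\omega,\lambda]$ we define a forcing $\Q_\delta$ and, for each guess $g$ of level $\delta$, a set $\pass(g)\subseteq{}^\delta2$.
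\begin{enumerate}
\item A condition in $\Q_\delta$ is a pair $p=(\eta,k)$ such that:
\begin{enumerate}
\item the \emph{trunk} $\eta$ belongs to ${}^\alpha2$, where $\omega\le\alpha<\delta$;
\item $k=(\bigcup F)^{>\alpha}\rs\delta$ for some non-empty $F\subseteq\K$ with $|F|\le|\alpha|$;
\item $k$ is thin.
\end{enumerate}
For limit $\beta\in(\alpha,\delta)$ we write $p\rs\beta=(\eta,k\rs\beta)$. This is a member of $\Q_\beta$.
\item $T(p)$ is the tree of all $s\in{}^{\le\lambda}2$ comparable with $\eta$ such that $s\rs\epsilon\in\pass(g)$ for each $g\in k$ of level $\epsilon\le\lg(s)$.
\item $(\eta,k)\le(\nu,l)$ iff $\eta\trianglelefteq\nu\in T(\eta,k)$ and $k^{>\lg(\nu)}\subseteq l$.
\item For $\A\subseteq\Q_\delta$ whose members have distinct trunks, let
\[\code(\A)=\bigcup\{\{\eta\}\times(k\cup\{0\}):(\eta,k)\in\A\}\subseteq V_\delta.\]
This set determines $\A$. A guess $g=(\delta,a)$ is \emph{active} if $a=\code(\A)$ for such an $\A$ which is predense in $\Q_\delta$. In that case $\pass(g)={}^\delta2\cap\bigcup_{q\in\A}T(q)$. Otherwise $\pass(g)={}^\delta2$.
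\end{enumerate}
\end{defn}

Clauses (2) and (3) use only guesses of level $<\delta$, so the induction is legitimate. Note that $p\le q$ implies $T(q)\subseteq T(p)$. It follows that $\le$ is transitive.

\medskip\noindent\underline{Explanation.} A guess prunes the tree only if it really is predense in $\Q_\delta$. Hence it cannot destroy another condition. The price is that we must show that there are enough active guesses, and this is where (K1) is used.

\begin{claim}\label{compat}
Let $p=(\eta,k)$ and $q=(\nu,l)$ belong to $\Q_\delta$.
\begin{enumerate}
\item If $\eta\trianglelefteq s\in T(p)$ and $\lg(s)<\delta$, then $p^{[s]}=(s,k^{>\lg(s)})$ is a condition above $p$.
\item If $\lg(\eta)\le\lg(\nu)$, then $p$ and $q$ are compatible iff $\nu\in T(p)$. In particular, the members of an antichain have distinct trunks.
\end{enumerate}
\end{claim}
\begin{proof}
Clause (1) is immediate. In (2), the trunk of a common upper bound extends $\nu$ and lies in $T(p)$. Conversely, if $\nu\in T(p)$ then $(\nu,l\cup k^{>\lg(\nu)})$ is a common upper bound.
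\end{proof}

\begin{claim}\label{branches}
Let $p=(\eta,k)\in\Q_\delta$.
\begin{enumerate}
\item $T(p)$ has a member of each length $\beta\in[\lg(\eta),\delta)$.
\item If $\A_i$ is predense in $\Q_\delta$ for $i<\cf(\delta)$, then some $s\in T(p)\cap{}^\delta2$ belongs to $\bigcup_{q\in\A_i}T(q)$ for every $i$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on $\delta$.

(1) Use induction on $\beta$. There is no pruning at successor lengths. At a limit $\beta>\lg(\eta)$, the thin set $k$ has at most $\cf(\beta)$ guesses of level $\beta$. Apply (2) in $\Q_\beta$ to $p\rs\beta$ and the predense sets coded by the active ones. The resulting sequence lies in $T(p)$.

(2) Let $\kappa=\cf(\delta)$ and let $\langle\delta_i:i<\kappa\rangle$ be cofinal in $\delta$. We choose an increasing sequence $p=p_0\le q_0\le p_1\le q_1\le\cdots$ indexed by $i<\kappa$. Write $\eta_i$ for the trunk of $p_i$, $\alpha_i=\lg(\eta_i)$, and $q_i=(\nu_i,l_i)$.

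Given $p_i$, let $q_i\ge p_i$ be above a member of $\A_i$. Choose $\alpha_{i+1}<\delta$ above $\lg(\nu_i)$ and $\delta_i$. If $\kappa>\omega$, first fix a club $E_i\subseteq\delta$ disjoint from $\lev(l_i)$, and demand also that:
\begin{itemize}
\item $\alpha_{i+1}\in\bigcap_{j\le i}E_j$;
\item $\alpha_{i+1}$ is above all levels of $l_i$ of cofinality $\le|i|+\aleph_0$.
\end{itemize}
This is possible since there are fewer than $\kappa$ such levels. By (1), we can let $p_{i+1}=q_i^{[s]}$ for some $s$ of length $\alpha_{i+1}$.

At a limit $i<\kappa$ let $\eta_i=\bigcup_{j<i}\eta_j$ and $p_i=(\eta_i,\bigcup_{j<i}l_j^{>\alpha_i})$. Here $i\le\alpha_i<\delta$, which gives demands (a) and (b) of Definition \ref{maindef}(1). Each guess of $p_i$ belongs to $l_j$ for all large $j<i$, and its level is above $\alpha_{j+1}$. So this level has cofinality $\ge i$, and demand (c) holds by Claim \ref{unions}(2). For $j<i$, all proper initial segments of $\eta_i$ are in $T(q_j)$, and $\alpha_i\in E_j$. Hence $\eta_i\in T(q_j)$ and $p_i\ge q_j$.

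Finally let $s=\bigcup_{i<\kappa}\eta_i$. Since $l_i$ has no guess of level $\delta$, we have $s\in T(q_i)$ for every $i$. So $s$ is as required.
\end{proof}

By Claims \ref{compat}(1) and \ref{branches}(1), the union of the trunks in a $\Q_\lambda$-generic filter belongs to ${}^\lambda2$. It is new, since both immediate successors of the trunk of any $p$ lie in $T(p)$.

\subsection{Properties of the Forcing}

For $\A\subseteq\Q_\lambda$, let $\A^{<\delta}$ be the set of members of $\A$ with trunk shorter than $\delta$, and let $\A\rs\delta=\{q\rs\delta:q\in\A^{<\delta}\}$. For an antichain $\A$ we have $|\A^{<\delta}|<\lambda$ and $\code(\A\rs\delta)=\code(\A)\cap V_\delta$.

\begin{claim}\label{reflect}
If $\A$ is a maximal antichain of $\Q_\lambda$, then $\A\rs\delta$ is predense in $\Q_\delta$ for a club of $\delta<\lambda$.
\end{claim}
\begin{proof}
Fix a trunk $\eta$, of length $\alpha$. It is enough to prove that for all large limit $\delta$, each member of $\Q_\delta$ with trunk $\eta$ is compatible with a member of $\A\rs\delta$. The closure points of the resulting bounds then form the required club.

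Suppose this fails. Choose increasing $\delta_j$ for $j<\lambda$ and $p_j=(\eta,l_j)\in\Q_{\delta_j}$ incompatible with all members of $\A\rs\delta_j$. Let $\bar k^j\in{}^{|\alpha|}\K$ list a set $F$ witnessing that $p_j$ is a condition. Let $\bar k$ be a cluster point of these tuples and put $l=(\bigcup_\xi k_\xi)^{>\alpha}$. For every $\beta<\lambda$ we have $l\rs\beta=l_j\rs\beta$ for unboundedly many $j$.

In particular each $l\rs\beta$ is thin. Since $l$ is a union of fewer than $\lambda$ thin sets, $\lev(l)$ is non-stationary in $\lambda$, and for each $\theta<\lambda$ its members of cofinality $\le\theta$ are bounded. So $l$ is thin and $p=(\eta,l)\in\Q_\lambda$.

Let $q=(\nu,m)\in\A$ be compatible with $p$. Choose $j$ with $\delta_j>\lg(\nu)$ and $l_j\rs(\lg(\nu)+1)=l\rs(\lg(\nu)+1)$. The criterion of Claim \ref{compat}(2) gives the same answer for the pair $p,q$ and for the pair $p_j,q\rs\delta_j$. So the latter two are compatible, a contradiction.
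\end{proof}

\begin{thm}\label{bounding}
Let $p\in\Q_\lambda$ and let $\A_\zeta$, for $\zeta<\lambda$, be maximal antichains. There is $p'\ge p$ with the same trunk such that each $\A_\zeta$ has a subset of size $<\lambda$ which is predense above $p'$. Hence $\Q_\lambda$ is $\lambda$-bounding.
\end{thm}
\begin{proof}
Write $p=(\eta,k)$. Each antichain has size at most $\lambda$. So by (K2) there is $k'\in\K$ such that $l\subseteq^*k'$ for all $(\nu,l)\in\bigcup_\zeta\A_\zeta$. By Claim \ref{reflect}, for each $\zeta$ there is a club $E_\zeta$ of ordinals $\delta$ such that:
\begin{enumerate}
\item $\A_\zeta\rs\delta$ is predense in $\Q_\delta$;
\item for $(\nu,l)\in\A_\zeta^{<\delta}$, each member of $l$ of level $\ge\delta$ belongs to $k'$.
\end{enumerate}
Let $k_\zeta$ be given by (K3) for $\code(\A_\zeta)$ and $E_\zeta$. Let $k^*\in\K$ be a $\subseteq^*$-upper bound of $k'$ and all the $k_\zeta$. Put $p'=(\eta,k\cup(k^*)^{>\lg(\eta)})$.

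Fix $\zeta$. Choose $\delta\in E_\zeta$ above $\lg(\eta)$ such that $g=(\delta,\code(\A_\zeta\rs\delta))$ belongs to $k^*$, and so does each member of $k'$ of level $\ge\delta$. We show that $\A_\zeta^{<\delta}$ is predense above $p'$.

Let $r\ge p'$. We may assume that its trunk $s$ is longer than $\delta$. The guess $g$ is active by (1), and $s\in T(p')$. So $s\rs\delta\in T(q\rs\delta)$ for some $q\in\A_\zeta^{<\delta}$. By (2), the guesses of $q$ of level $\ge\delta$ are guesses of $p'$. Therefore $s\in T(q)$, and $r$ is compatible with $q$.

For the last assertion, given a name $\dot\tau$ for a member of ${}^\lambda\lambda$, let $\A_\zeta$ consist of conditions deciding $\dot\tau(\zeta)$.
\end{proof}

We now pass to an equivalent $<\lambda$-complete forcing. A similar possibility is mentioned in \cite{Sh}.

\begin{defn}
$\Q^*$ consists of the triples $(\eta,k,E)$ where $(\eta,k)\in\Q_\lambda$ and $E\subseteq\lambda$ is a club of $k$-clean ordinals with $\min(E)=\lg(\eta)$. We put $(\eta,k,E)<(\nu,l,E')$ iff $(\eta,k)\le(\nu,l)$, $\eta\ne\nu$ and $E'\subseteq E$. Let $\pi(\eta,k,E)=(\eta,k)$.
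\end{defn}

\begin{thm}\label{complete}\leavevmode
\begin{enumerate}
\item $\pi$ is a dense embedding of $\Q^*$ into $\Q_\lambda$.
\item $\Q^*$ is $(\lambda,\theta)$-linked for every $\theta<\lambda$.
\item $\Q^*$ is $<\lambda$-complete.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $p=(\eta,k)$ is above the projections of fewer than $\lambda$ triples. Let $E$ be the intersection of their clubs with a club of $k$-clean ordinals. Take $\epsilon\in E$ above $\lg(\eta)$ and $s\in T(p)$ of length $\epsilon$. Then $(s,k^{>\epsilon},E\setminus\epsilon)$ is above all those triples, and its projection is above $p$.

(1) The map $\pi$ preserves order. By the observation just made, its range is dense and it preserves incompatibility.

(2) We may assume $\theta$ is infinite. For each $\eta$ with $\lg(\eta)\ge\theta$, consider the triples having an extension with trunk $\eta$. These $\lambda$ sets cover $\Q^*$. Given triples $(\eta,k_j,E_j)$ for $j<\theta$, the levels of each $k_j$ have cofinality $\ge\theta$. So $(\eta,\bigcup_jk_j)\in\Q_\lambda$ by Claim \ref{unions}(2), and the observation gives a common upper bound.

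(3) Let $\langle(\eta_j,k_j,E_j):j<i\rangle$ be strictly increasing, with $i<\lambda$ a limit. Put $\eta=\bigcup_j\eta_j$, $\alpha=\lg(\eta)$, $k=\bigcup_jk_j^{>\alpha}$ and $E=\bigcap_jE_j$. Then $i\le\alpha=\min(E)$, so $\alpha$ is $k_j$-clean for every $j$. It follows that $\eta\in T(\eta_j,k_j)$, and that $k$ is thin by Claim \ref{unions}(2). Thus $(\eta,k,E)$ is an upper bound.
\end{proof}

\begin{cor}\label{main}
If there is a compact guessing family on $\lambda$, then $\Q^*$ strongly resembles Random Real forcing for $\lambda$.
\end{cor}

\section{Finding a Compact Guessing Family}

\subsection{Weakly Compact Cardinals}

\begin{thm}\label{wc}
There is a compact guessing family on every weakly compact $\lambda$.
\end{thm}
\begin{proof}
Let $\K$ consist of all thin sets whose levels are inaccessible. For sets with inaccessible levels, thinness means that each level $\delta$ carries at most $\delta$ guesses and that the set of levels is non-stationary in each inaccessible $\le\lambda$.

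For (K1), consider the restrictions $\bar k^j\rs\alpha$ that occur for unboundedly many $j$. They form a tree of height $\lambda$ with levels of size $<\lambda$, which has a cofinal branch. Each coordinate of the branch has thin proper restrictions. It is therefore thin, since stationary subsets of $\lambda$ reflect.

For (K2), given $k_i$ for $i<\lambda$, take $\bigcup_ik_i^{>i}$. It is thin by Fodor's lemma. For (K3), take $\{(\delta,B\cap V_\delta):\delta\in Y\}$, where $Y\subseteq E$ is an unbounded set of inaccessibles containing none of its limit points.
\end{proof}

\subsection{Adding the Family by Forcing}

\begin{thm}\label{forced}
Let $\mu>\lambda$ be regular. There is a $<\lambda$-directed complete $\lambda^+$-c.c. forcing $\PP$ of size $\mu^{<\lambda}$ which adds a compact guessing family on $\lambda$ and forces $2^\lambda\ge\mu$. If $\mu^\lambda=\mu$, it forces $2^\lambda=\mu$.
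\end{thm}
\begin{proof}
A condition $p$ consists of an infinite \emph{height} $\alpha^p<\lambda$, a non-empty $u^p\in[\mu]^{<\lambda}$, and, for each $\gamma\in u^p$:
\begin{itemize}
\item a thin set $k^p_\gamma$ whose levels are below $\alpha^p$;
\item a closed set of ordinals $e^p_\gamma$ with maximum $\alpha^p$, disjoint from $\lev(k^p_\gamma)$.
\end{itemize}
Put $p\le q$ iff $\alpha^p\le\alpha^q$, $u^p\subseteq u^q$, and:
\begin{enumerate}
\item[(a)] for $\gamma\in u^p$, we have $k^q_\gamma\rs\alpha^p=k^p_\gamma$, the set $e^q_\gamma$ end-extends $e^p_\gamma$, and the levels of $k^q_\gamma\setminus k^p_\gamma$ have cofinality $\ge\alpha^p$;
\item[(b)] for $\gamma<\gamma'$ in $u^p$, we have $k^q_\gamma\setminus k^p_\gamma\subseteq k^q_{\gamma'}$;
\item[(c)] for each $\gamma'\in u^q$ there are $\gamma\in u^p$ and a finite $w$ with $k^q_{\gamma'}\rs\alpha^p=k^p_\gamma\cup w$.
\end{enumerate}
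We can raise the height by adding one point to each $e^p_\gamma$. We can add a new index by copying an old one.

\medskip\noindent\textbf{Completeness and chain condition.}
Given a directed set of size $<\lambda$, let $\alpha$ be the supremum of its heights. Take coordinatewise unions and add $\alpha$ to each closed set. We check that each union $k_\gamma$ is thin. If $\alpha$ is not attained, the closed set witnesses non-stationarity in $\alpha$. The counting demand for $\theta<\alpha$ holds by (a), and for $\theta\ge\alpha$ it holds since $|k_\gamma|\le|\alpha|$. So we get an upper bound, which we call the \emph{union}.

Among $\lambda^+$ conditions, the $\Delta$-system lemma gives two that have the same height, have the same set $\{k^p_\gamma:\gamma\in u^p\}$, and agree on their common indices. Putting them together gives a common upper bound. Hence $V_\lambda$ and all cofinalities are preserved.

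For generic $G$ let $k_\gamma=\bigcup\{k^p_\gamma:p\in G,\ \gamma\in u^p\}$, and let
\[\K=\{k_\gamma\cup w:\gamma<\mu,\ w\text{ a finite set of guesses}\}.\]
These sets are thin, by (a) and the closed sets. By (b), the sequence of the $k_\gamma$ is $\subseteq^*$-increasing, so (K2) holds. The $k_\gamma$ are distinct, since a condition can be extended by adding a suitable new guess at exactly the indices $\ge\gamma$. So $2^\lambda\ge\mu$, and counting names gives $2^\lambda\le(\mu^\lambda)^V$.

\medskip\noindent\textbf{Property (K3).}
Let $\dot B,\dot E$ be names for a subset of $V_\lambda$ and a club. For a large regular $\chi$, take $M\prec\mathscr H(\chi)$ of size $\lambda$, closed under sequences of length $<\lambda$, with $\PP,\dot B,\dot E\in M$. Fix $\gamma<\mu$ above $M\cap\mu$. We show that $k_\gamma$ is forced to be as required.

Let $p$ be any condition with $\gamma\in u^p$. By elementarity there are $p^*\in M$ of the same height and an order isomorphism $\xi\mapsto\xi^*$ from $u^p$ onto $u^{p^*}$ that fixes $u^p\cap M$ and carries $p$ to $p^*$. In $M$ choose $q\ge p^*$ and a guess $g=(\epsilon,a)$ such that $\alpha^p<\cf(\epsilon)$, $\epsilon<\alpha^q$, and $q$ forces $\epsilon\in\dot E$ and $a=\dot B\cap V_\epsilon$. Note that $u^q\subseteq M$.

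Extend $q$ to $r$, of the same height, by setting for $\xi\in u^p\setminus M$
\[
e^r_\xi=e^p_\xi\cup\{\alpha^q\},\qquad
k^r_\xi=\begin{cases}k^q_{\xi^*}&\text{if }\xi<\gamma,\\ k^q_{\xi^*}\cup\{g\}&\text{if }\xi\ge\gamma.\end{cases}
\]
Then $r\ge q$. Also $r\ge p$, since $q\ge p^*$ and $g$ was added on a final segment of $u^p$. So $r$ puts a correct guess of level above $\alpha^p$ into $k_\gamma$. By density, (K3) holds.

\medskip\noindent\textbf{Property (K1).}
Let $\theta<\lambda$ be infinite and let $p_0$ force that $\dot s$ is a $\lambda$-sequence in ${}^\theta\K$. For $i<\theta^+$ choose increasing models $M_i\prec\mathscr H(\chi)$ and increasing conditions $p_i\in M_i$ such that:
\begin{itemize}
\item $|M_i|<\lambda$, $\theta^+<M_i\cap\lambda\in\lambda$, and $\PP,\dot s\in M_0$;
\item ${}^\theta M_i\subseteq M_{i+1}$;
\item $p_{i+1}$ lies in every dense open subset of $\PP$ that belongs to $M_i$.
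\end{itemize}
Let $M=\bigcup_iM_i$ and $\delta=M\cap\lambda$. Then ${}^\theta M\subseteq M$ and $V_\delta\subseteq M$. The union $p$ of the $p_i$ is $(M,\PP)$-generic, has height $\delta$, and satisfies $u^p\subseteq M$.

Let $G\ni p$ be generic and let $\dot s^G=\langle\bar k^j:j<\lambda\rangle$. By (c), each coordinate of $\bar k^\delta$ agrees below $\delta$ with some $k_\gamma\cup w$, where $\gamma,w\in M$. The $\theta$-sequence of these pairs $(\gamma,w)$ lies in $V$, hence in $M$. So there is $\bar k\in M[G]\cap{}^\theta\K$ with $\bar k\rs\delta=\bar k^\delta\rs\delta$.

If $\bar k$ were not a cluster point, there would be $\alpha,j_0<\lambda$ such that $\bar k^j\rs\alpha\ne\bar k\rs\alpha$ for all $j>j_0$. By elementarity we could take $\alpha,j_0\in M[G]\cap\lambda=\delta$. Then $j=\delta$ gives a contradiction.
\end{proof}

\subsection{Constructible Universes}\label{inL}

Assume that $A\subseteq\lambda$ and $\mathscr P(\lambda)\subseteq L[A]$. Then $V_\lambda=L_\lambda[A]$ and $\mathscr H(\lambda^+)=L_{\lambda^+}[A]$. Fix $c_\gamma$, $\varphi$ and $\rho$ from Facts \ref{square} and \ref{rho}, and let
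\[F_\gamma(\epsilon)=\{\beta<\gamma:\rho(\beta,\gamma)<\epsilon\}.\]
By Fact \ref{rho}(2), $F_\beta(\epsilon)=F_\gamma(\epsilon)\cap\beta$ whenever $\beta\in F_\gamma(\epsilon)$.

\begin{defn}\leavevmode
\begin{enumerate}
\item For $\delta\le\lambda$, an ordinal $\xi>\delta$ is \emph{$\delta$-good} if $L_\xi[A\cap\delta]$ satisfies the following: ZF without the power set axiom; $\delta$ is regular and is the largest cardinal; and $\varphi(\cdot,\cdot,\delta,A\cap\delta)$ defines a $\square_\delta$-sequence on the limit ordinals.
\item By induction, $h^\delta(\gamma)$ is the least $\delta$-good ordinal strictly above $\sup_{\beta<\gamma}h^\delta(\beta)$, as long as there is one.
\item For $\gamma<\lambda^+$ let $M_\gamma=(L_{h^\lambda(\gamma)}[A],\in,A)$. Let $H_\gamma(\alpha)\prec M_\gamma$ consist of the elements definable from ordinals $<\alpha$. Let $C_\gamma$ be the club $\{\delta<\lambda:H_\gamma(\delta)\cap\lambda=\delta\}$.
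\end{enumerate}
\end{defn}

Transitive elementary submodels of $L_{\lambda^+}[A]$ give unboundedly many $\lambda$-good ordinals below $\lambda^+$, so every $M_\gamma$ is defined. Goodness is absolute, and $\gamma$ is the first ordinal at which $M_\gamma$ finds $h^\lambda$ undefined. Hence $\lambda$, $\gamma$, $h^\lambda\rs\gamma$, $\langle C_\beta:\beta<\gamma\rangle$ and the restriction of $\rho$ to $\gamma+1$ are elements of $M_\gamma$, defined there by formulas that do not depend on $\gamma$.

\begin{claim}\label{hulls}
Let $\gamma<\lambda^+$ and $\delta\in C_\gamma$.
\begin{enumerate}
\item $H_\gamma(\lambda)=M_\gamma$.
\item $V_\delta\subseteq H_\gamma(\delta)$ and $H_\gamma(\delta)\cap\gamma=F_\gamma(\delta)$. Also $\delta\in C_\beta$ for each $\beta\in F_\gamma(\delta)$.
\item The transitive collapse of $H_\gamma(\delta)$ is $L_{h^\delta(\nu)}[A\cap\delta]$, where $\nu=\otp(F_\gamma(\delta))$.
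\end{enumerate}
\end{claim}
\begin{proof}
(1) The hull is transitive, as $\lambda$ is the largest cardinal of $M_\gamma$. So it is a level of good height that contains $h^\lambda\rs\gamma$. Now use the minimality of $h^\lambda(\gamma)$.

(2) A member of $H_\gamma(\delta)$ of size $<\lambda$ is a subset of it. Apply this to $V_\epsilon$ and $F_\gamma(\epsilon)$ for $\epsilon<\delta$. Conversely, if $\beta\in H_\gamma(\delta)\cap\gamma$, then $\rho(\beta,\gamma)$ and $C_\beta$ are in the hull. So $\rho(\beta,\gamma)<\delta$ and $\delta\in C_\beta$.

(3) By condensation the collapse is $L_\xi[A\cap\delta]$ for a $\delta$-good $\xi$, and $\gamma$ collapses to $\nu$. By elementarity this level contains $h^\delta\rs\nu$, and contains no $\delta$-good ordinal above the supremum of its range. So $\xi=h^\delta(\nu)$.
\end{proof}

\begin{defn}\leavevmode
\begin{enumerate}
\item For successor $\beta<\lambda^+$, let $(B_\beta,E_\beta)$ be the $<_{L[A]}$-least pair, consisting of a subset of $V_\lambda$ and a club of $\lambda$, that was not chosen at an earlier successor.
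\item Let $D_\beta=\{\epsilon<\lambda:\epsilon\in C_\xi\text{ for all }\xi\in F_\beta(\epsilon)\}$. It contains a club by Fact \ref{rho}(1).
\item For successor $\beta$, choose the members of an unbounded set $Y_\beta$ in increasing order. The next member is the least $\epsilon\in C_\beta\cap D_\beta\cap E_\beta$ whose cofinality exceeds the supremum of the earlier members. Let
\[O_\beta=\{(\epsilon,B_\beta\cap V_\epsilon):\epsilon\in Y_\beta\}.\]
For non-successor $\beta$ let $O_\beta=\varnothing$.
\item For $\gamma<\lambda^+$ let $k_\gamma=\bigcup_{\beta<\gamma}\{(\epsilon,a)\in O_\beta:\rho(\beta,\gamma)<\cf(\epsilon)\}$.
\item $\K$ is the family of all sets of guesses $k$ such that for each $\alpha<\lambda$ there is $\gamma$ with $k\rs\alpha=k_\gamma\rs\alpha$.
\end{enumerate}
\end{defn}

The pairs in (1) are ordered in type $\lambda^+$, so each of them is chosen. In $M_\beta$ the earlier pairs form a set of size $\le\lambda$, so by Cantor's argument $(B_\beta,E_\beta)\in M_\beta$. This pair, $D_\beta$ and $\langle O_\xi:\xi<\beta\rangle$ are definable in $M_\beta$, uniformly in $\beta$.

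\begin{claim}\label{tower}\leavevmode
\begin{enumerate}
\item Each $k_\gamma$ is thin, and $O_\beta\subseteq k_{\beta+1}$. If $\gamma<\gamma'$ then $k_\gamma\subseteq^*k_{\gamma'}$.
\item Suppose that $\delta\in C_\beta\cap C_{\beta'}$ and $\otp(F_\beta(\delta))=\otp(F_{\beta'}(\delta))$. Then $O_\beta\rs\delta=O_{\beta'}\rs\delta$, and the order isomorphism from $F_\beta(\delta)\cup\{\beta\}$ onto $F_{\beta'}(\delta)\cup\{\beta'\}$ preserves $\rho$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) The set $Y_\beta$ contains none of its limit points, and for infinite $\theta$ it has at most $\theta$ members of cofinality $\le\theta$. At most $\theta$ ordinals $\beta$ satisfy $\rho(\beta,\gamma)<\theta$. This gives the counting demand for $k_\gamma$.

Let $\langle\epsilon_i:i<\kappa\rangle$ be increasing and continuous, with $\kappa$ regular uncountable. Suppose that for stationarily many limit $i$ there is $\beta_i$ with $\epsilon_i\in Y_{\beta_i}$ and $\rho(\beta_i,\gamma)<\cf(\epsilon_i)$. Since $\cf(\epsilon_i)\le i$, Fodor's lemma and Fact \ref{rho}(1) make $\beta_i$ constant on a stationary set. Then one $Y_\beta$ contains a limit point of itself, which is impossible. So $\lev(k_\gamma)$ is tenuous.

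Next, $\rho(\beta,\beta+1)=0$, so $O_\beta\subseteq k_{\beta+1}$. Finally, by Fact \ref{rho}(2), each member of $k_\gamma$ whose level has cofinality $>\rho(\gamma,\gamma')$ belongs to $k_{\gamma'}$. The other members have bounded levels.

(2) By Claim \ref{hulls}, the two hulls are isomorphic by a map that fixes $V_\delta$ pointwise. It preserves $\rho$ and the uniformly defined objects. Also $C_\beta\cap\delta=C_{\beta'}\cap\delta$, since both are computed from the common collapse. So the two constructions in clause (3) of the definition agree below $\delta$.
\end{proof}

For a limit ordinal $\gamma^*<\lambda^+$, let $Z(\gamma^*)$ be the family of all sets of guesses that agree above some level with a set
\[k(\zeta,r)=\bigcup_{\xi<\zeta}\{(\epsilon,a)\in O_\xi:r(\xi)<\cf(\epsilon)\},\]
where $\zeta\le\gamma^*$ and $r:\zeta\to\lambda$ differs from $\rho(\cdot,\gamma^*)$ in fewer than $\lambda$ places. By Claim \ref{tower}(1), each $k\in Z(\gamma^*)$ satisfies $k\subseteq^*k_{\gamma^*}$. The model $M_{\gamma^*}$ contains $V_\lambda$ and a surjection from $\lambda$ onto $\gamma^*$. So $Z(\gamma^*)$ is a definable element of it, and has size $\lambda$ there.

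The next claim takes the place of clause (c) in the proof of Theorem \ref{forced}.

\begin{claim}\label{trace}
Let $\gamma^*<\lambda^+$ be a limit ordinal, and let $\kappa<\alpha_0<\lambda$ with $\kappa$ regular uncountable. Let $\delta$ be the supremum of the first $\kappa$ members of $C_{\gamma^*}$ above $\alpha_0$, and let $H=H_{\gamma^*}(\delta)$. Then for every $\gamma<\lambda^+$ there is $k\in Z(\gamma^*)\cap H$ with $k\rs\delta=k_\gamma\rs\delta$.
\end{claim}
\begin{proof}
Let $\nu=\otp(F_{\gamma^*}(\delta))$, and let $N=L_{h^\delta(\nu)}[A\cap\delta]$ be the collapse of $H$. There is no $\delta$-good ordinal above $h^\delta(\nu)$. Indeed, the corresponding level would compute $C_{\gamma^*}\cap\delta$ from $N$, and so would see that $\delta$ is singular.

By Claim \ref{hulls}(3), it follows that $\otp(F_\beta(\delta))\le\nu$ whenever $\delta\in C_\beta$. For such $\beta$ write $\bar\beta=\otp(F_\beta(\delta))$, and let $\beta^\circ\in F_{\gamma^*}(\delta)\cup\{\gamma^*\}$ be the member of $H$ that collapses to $\bar\beta$. Claim \ref{tower}(2) applies to $\beta$ and $\beta^\circ$.

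Fix $\gamma$ and let $I=\{\beta\in F_\gamma(\delta):\delta\in C_\beta\}$. By Claim \ref{hulls}(2) this is an initial segment of $F_\gamma(\delta)$. Let $\beta^*$ be the least member of $F_\gamma(\delta)\cup\{\gamma\}$ outside $I$, so that $I=F_{\beta^*}(\delta)$. For $\beta\in I$ we have $\bar\beta=\otp(I\cap\beta)$. Thus $\beta\mapsto\beta^\circ$ maps $I$ onto an initial segment of $F_{\gamma^*}(\delta)\cup\{\gamma^*\}$. It preserves order and $\rho$, and $O_\beta\rs\delta=O_{\beta^\circ}\rs\delta$. Let $\zeta$ be the least member of $F_{\gamma^*}(\delta)$ outside its range, or $\zeta=\gamma^*$ if there is none.

\medskip\noindent\textbf{Step 1.} We show that there is $\epsilon_0<\delta$ such that
\begin{equation}
\rho(\beta,\gamma)\vee\epsilon_0=\rho(\beta^\circ,\gamma^*)\vee\epsilon_0\quad\text{for all }\beta\in I.\tag{$*$}
\end{equation}

\underline{Case 1:} $I$ has a cofinal subset $W$ that is finite or countable. Since $\cf(\delta)>\omega$, there is $\epsilon_0<\delta$ above $\rho(\xi,\gamma)$ and $\rho(\xi^\circ,\gamma^*)$ for all $\xi\in W$. Given $\beta\in I$, take $\xi\in W$ with $\beta\le\xi$. By Fact \ref{rho}(2),
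\[\rho(\beta,\gamma)\vee\epsilon_0=\rho(\beta,\xi)\vee\epsilon_0=\rho(\beta^\circ,\xi^\circ)\vee\epsilon_0=\rho(\beta^\circ,\gamma^*)\vee\epsilon_0.\]

\underline{Case 2:} $\nu'=\otp(I)$ has uncountable cofinality. Then $\nu'\le\nu$, and $\zeta$ collapses to $\nu'$. Also $\beta^*$ is a limit, since otherwise its predecessor would be the maximum of $I$.

We first check that $c=c_{\beta^*}\cap I$ is an initial segment of $c_{\beta^*}$ and is cofinal in $I$. Let $\beta\in I$, $\epsilon=\rho(\beta,\beta^*)$ and $\beta'=\min(c_{\beta^*}\setminus\beta)$. By the recursion for $\rho$, we have $\rho(\beta,\beta')\le\epsilon$, and $\rho(\xi,\beta)\le\epsilon$ for $\xi\in c_{\beta^*}\cap\beta$. For these $\xi$, Fact \ref{rho}(2) gives $\rho(\xi,\beta^*)\le\epsilon$ and $\rho(\xi,\beta')\le\epsilon$. The recursion now gives $\rho(\beta',\beta^*)\le\epsilon$. So $c_{\beta^*}\cap(\beta'+1)\subseteq I$, as needed.

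Let $\bar c=\{\bar\beta:\beta\in c\}$, and let $c^N_\xi$ denote the square sequence of $N$. If $\beta\in c$ is a limit point of $c_{\beta^*}$, then $c_\beta=c\cap\beta$, and the collapse of $H_\beta(\delta)$ sends $c_\beta$ to $\bar c\cap\bar\beta$. That collapse is a transitive subset of $N$, and $\varphi$ is $\Sigma_1$. Hence $\bar c\cap\bar\beta=c^N_{\bar\beta}$. It follows that $\bar c$ is a club of $\nu'$ and that $\bar c\cap\xi=c^N_\xi$ at each of its limit points $\xi<\nu'$. The clubs $\bar c$ and $c^N_{\nu'}$ have unboundedly many common limit points, so $\bar c=c^N_{\nu'}$.

Now for $\beta\in I$, the recursion for $\rho(\beta,\beta^*)$ and the recursion in $N$ for $\rho^N(\bar\beta,\nu')$ have the same terms. Therefore
\[\rho(\beta,\beta^*)=\rho^N(\bar\beta,\nu')=\rho(\beta^\circ,\zeta).\]
By Fact \ref{rho}(2), $(*)$ holds with $\epsilon_0=\rho(\beta^*,\gamma)\vee\rho(\zeta,\gamma^*)$.

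\medskip\noindent\textbf{Step 2.} Let $X=\{\xi<\zeta:\rho(\xi,\gamma^*)\le\epsilon_0\}$. This set belongs to $H$, has order type $<\delta$, and consists of ordinals $\beta^\circ$ with $\beta\in I$. Define $r:\zeta\to\lambda$ by $r(\beta^\circ)=\rho(\beta,\gamma)$ on $X$, and $r(\xi)=\rho(\xi,\gamma^*)$ elsewhere.

By $(*)$, the values of $r$ on $X$ are at most $\epsilon_0$. Since $V_\delta\subseteq H$, we get $r\in H$, and so $k(\zeta,r)\in Z(\gamma^*)\cap H$. Again by $(*)$, $r(\beta^\circ)=\rho(\beta,\gamma)$ for every $\beta\in I$ with $\beta^\circ\neq\gamma^*$. At all other points of $\zeta$ the value of $r$ is at least $\delta$. As $O_{\gamma^*}=\varnothing$, the set $k(\zeta,r)\rs\delta$ is exactly the part of $k_\gamma\rs\delta$ contributed by the indices in $I$.

\medskip\noindent\textbf{Step 3.} Any other contribution to $k_\gamma\rs\delta$ comes from an index $\beta\ge\beta^*$ in $F_\gamma(\delta)$. If there is such an index, then $\delta\notin C_{\beta^*}$. So every large enough $\epsilon<\delta$ satisfies $\epsilon\notin C_{\beta^*}$ and $\epsilon>\rho(\beta^*,\gamma)$. Such an $\epsilon$ is not a level of $O_{\beta^*}$. If $\beta>\beta^*$ and $\rho(\beta,\gamma)<\cf(\epsilon)$, then $\beta^*\in F_\beta(\epsilon)$. Hence $\epsilon\notin D_\beta$, and $\epsilon$ is not a level of $O_\beta$.

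Thus $k_\gamma$ and $k(\zeta,r)$ agree on an interval of levels $[\alpha,\delta)$. Replace the part of $k(\zeta,r)$ below $\alpha$ by $k_\gamma\rs\alpha$, which belongs to $V_\delta$. This gives the required $k$.
\end{proof}

\begin{thm}\label{Lthm}
If $A\subseteq\lambda$ and $\mathscr P(\lambda)\subseteq L[A]$, then $\K$ is a compact guessing family on $\lambda$.
\end{thm}
\begin{proof}
Property (K3) holds since $O_\beta\subseteq k_{\beta+1}\in\K$.

Let $R=\{(\alpha,k_\gamma\rs\alpha):\alpha<\lambda,\ \gamma<\lambda^+\}$. This subset of $V_\lambda$ defines $\K$. Let $\theta<\lambda$ be infinite and let $s=\langle\bar k^j:j<\lambda\rangle$ be a sequence in ${}^\theta\K$. By Claim \ref{hulls}(1) there are a limit $\gamma^*$ and $\alpha_0\in(\theta^+,\lambda)$ with $R,s\in H_{\gamma^*}(\alpha_0)$. Take $\delta$ and $H$ as in Claim \ref{trace}, with $\kappa=\theta^+$.

By that claim there is a $\theta$-tuple $\bar k$ of members of $Z(\gamma^*)\cap H$ with $\bar k\rs\delta=\bar k^\delta\rs\delta$. Fix in $H$ an enumeration of $Z(\gamma^*)$ of length $\lambda$. The indices of the coordinates of $\bar k$ form a $\theta$-sequence in $\delta$. It lies in $V_\delta$, since $\cf(\delta)=\theta^+$. So $\bar k\in H$.

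Each coordinate $k$ of $\bar k$ satisfies $(\alpha,k\rs\alpha)\in R$ for all $\alpha<\delta$. By elementarity this holds for all $\alpha<\lambda$, so $\bar k\in{}^\theta\K$. As at the end of the proof of Theorem \ref{forced}, witnesses that $\bar k$ is not a cluster point could be found below $\delta$, and $j=\delta$ would refute them. This proves (K1).

Finally, let $l\in\K$ and apply the above to the sequence with all entries $l$. Then $l\in H$ agrees below $\delta$ with a member of $Z(\gamma^*)\cap H$. By elementarity the two are equal, so $l\subseteq^*k_{\gamma^*}$. Therefore $l$ is the union of a proper restriction of itself and a subset of $k_{\gamma^*}$, and so it is thin. Property (K2) follows too, since $\langle k_\gamma:\gamma<\lambda^+\rangle$ is $\subseteq^*$-increasing.
\end{proof}

Corollary \ref{main} and Theorems \ref{wc}, \ref{forced} and \ref{Lthm} prove the Main Theorem.

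\section{The Need for the Assumptions}\label{limits}

\subsection{Accessible Cardinals}

The following is an application of Silver's branch argument.

\begin{claim}\label{accessible}
Let $\lambda=\lambda^{<\lambda}>\aleph_0$. If some $<\lambda$-strategically complete $\lambda$-bounding forcing adds a new $\dot x\in{}^\lambda2$, then $\lambda$ is inaccessible.
\end{claim}
\begin{proof}
The proper initial segments of $\dot x$ lie in the ground model, and $|{}^{<\lambda}2|=\lambda$. By bounding there are $p$ and sets $U_\alpha$ of size $<\lambda$ such that $p\Vdash\dot x\rs\alpha\in U_\alpha$ for all $\alpha<\lambda$.

Suppose that $\nu<\lambda$ is least with $2^\nu\ge\lambda$. Then $2^{<\nu}<\lambda$, as $\lambda$ is regular. Build a tree of plays of length $\nu+1$ above $p$, indexed by ${}^{\le\nu}2$, in which COM follows a winning strategy. At each $\sigma\in{}^{<\nu}2$, let INC give two answers that decide some $\dot x(\alpha_\sigma)$ in opposite ways. Take $\alpha<\lambda$ above all the $\alpha_\sigma$, and extend the last moves of COM to decide $\dot x\rs\alpha$. We get $2^\nu$ distinct members of $U_\alpha$, a contradiction.
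\end{proof}

\begin{cor}
Assume $V=L$ and let $\lambda$ be regular uncountable. Some forcing strongly resembles Random Real forcing for $\lambda$ if and only if $\lambda$ is inaccessible.
\end{cor}

\subsection{Diamond Does Not Give a Linked Forcing}

\begin{rem}\label{gap}
We use the notation and numbering of the version of \cite{CS} dated January 2023. By Claims 29(3) and 30(5) there, any two trees $p^*_{\langle\rangle,\lambda,S}$ with $S\subseteq S_*$ tenuous are compatible conditions. Theorem 38, the chain condition, is deduced from Claim 30(5). Here is a counterexample.

Let $t$ be a nowhere dense tree. The full cones through the minimal nodes outside $t$ form a member of $\Xi_\lambda$ whose union is the whole tree. The diamond sequence guesses it at stationarily many successful $\delta$ with $r^*_\delta=\boldsymbol T_{<\delta}$. By Definition 27(4), if $S$ contains such a $\delta$, then $p^*_{\langle\rangle,\lambda,S}$ contains no node of $t$ of length $\delta$.

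Apply this first to one branch through each node $\nu$, choosing the ordinals $\delta>\lg(\nu)$ so that they form a set $S$ containing none of its limit points. Then $p=p^*_{\langle\rangle,\lambda,S}$ is nowhere dense. Now apply it to $t=p$. For the resulting $\delta$, the trees $p$ and $p^*_{\langle\rangle,\lambda,\{\delta\}}$ have the same trunk and no common node of length $\delta$.
\end{rem}

In the next proof, the choice of one linked piece follows an argument of Todor\v cevi\'c for Maharam algebras \cite{To04}. Diamond on a non-reflecting set is used in a similar way by Inamdar and Rinot \cite{IR}.

\begin{thm}\label{levy}
Let $\lambda<\kappa$ be inaccessible. Let $S\subseteq\lambda$ be a non-reflecting stationary set of limit ordinals, and assume $\Diamond_S$. If $G$ is generic for $\mathrm{Col}(\lambda,<\kappa)$, then in $V[G]$ no $\lambda$-linked, $\lambda$-strategically complete forcing that adds a new member of ${}^\lambda2$ is $\lambda$-bounding.
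\end{thm}
\begin{proof}
Let $\langle y_\delta:\delta\in S\rangle$ be a diamond sequence, with $y_\delta\in{}^\delta2$. It remains one in $V[G]$, since the collapse is $<\lambda$-complete.

We first note that for $\alpha<\beta<\lambda$ there is an injection $f$ on $S\cap(\alpha,\beta]$ with $\alpha\le f(\delta)<\delta$. This is proved by induction on $\beta$, the successor step being trivial. For limit $\beta$, take an increasing continuous cofinal sequence $\langle\beta_i\rangle$ with $\beta_0=\alpha+1$ and $\beta_i\notin S$ for limit $i$. Join the injections for the intervals $(\beta_i,\beta_{i+1}]$, and put $f(\beta)=\alpha$ if $\beta\in S$.

Work in $V[G]$. Suppose that $\Q=\bigcup_{i<\lambda}Q_i$ is a counterexample, where each $Q_i$ is linked, and let $\dot x$ name the new $\lambda$-real. Put
\[\U_i=\{(j,U):j<\lambda,\ U\subseteq{}^j2,\text{ and some }q\in Q_i\text{ forces }\dot x\rs j\in U\}.\]
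If $(j,U)$ and $(j,U')$ are in $\U_i$, then $U\cap U'\ne\varnothing$. By the $\kappa$-c.c., $\langle\U_i:i<\lambda\rangle$ lies in $N=V[G\cap\mathrm{Col}(\lambda,<\kappa')]$ for some $\kappa'<\kappa$. The model $V[G]$ is an extension of $N$ by a $<\lambda$-complete forcing $\mathbb R$, and $\mathscr P(\lambda)^N$ has size $\lambda$ in $V[G]$.

\medskip\noindent\textbf{Choosing a condition and a piece.}
Call a tree $R\subseteq{}^{<\lambda}2$ \emph{tall} if it has a node of each length $<\lambda$. Call it \emph{null} if $\dot x$ is forced not to be a branch of it. A tree without a cofinal branch is null, since otherwise a play of length $\lambda$ deciding $\dot x$ would produce one. So each tall tree has a tall null subtree: either a cofinal branch or the tree itself.

Say that $q$ \emph{leaves} $R$ if $q\Vdash\dot x\rs j\notin R$ for some $j<\lambda$. By bounding, given $\lambda$ null trees, each condition has an extension that leaves all of them. Hence there is $p$ such that
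\[t=\{s\in{}^{<\lambda}2:\text{some extension of }p\text{ forces }s\trianglelefteq\dot x\}\]
includes no tall tree from $N$.

There is $i$ such that each null tree is left by some $q\in Q_i$ with $q\ge p$. Otherwise choose a counterexample $R_i$ for each $i$. An extension of $p$ leaving all the $R_i$ would belong to no $Q_i$. Fix such an $i$. Then:
\begin{enumerate}
\item $(j,t\cap{}^j2)\in\U_i$ for every $j<\lambda$;
\item for each null $R$ there is $j<\lambda$ with $(j,{}^j2\setminus R)\in\U_i$.
\end{enumerate}

\medskip\noindent\textbf{The contradiction.}
In $N$ take an $\mathbb R$-name $\dot t$ for $t$, and a condition $r_{\langle\rangle}$ forcing that $\dot t$ is a tree, satisfies (1), and includes no tall tree from $N$. For $r\ge r_{\langle\rangle}$ the tree $\{s:r\Vdash s\in\dot t\}$ is in $N$, so it is not tall. Thus each long enough $s$ is forced out of $\dot t$ by some extension of $r$.

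Still in $N$, choose by induction on $\alpha<\lambda$ ordinals $h_\alpha<\lambda$ and conditions $r_\sigma$ for $\sigma\in\prod_{\beta<\alpha}{}^{h_\beta}2$. We demand that the conditions increase along initial segments and that $r_{\sigma^\frown\langle s\rangle}\Vdash s\notin\dot t$. At each stage there are fewer than $\lambda$ sequences $\sigma$, so a single $h_\alpha$ serves for all of them. At limits use the completeness of $\mathbb R$.

Let $C$ be the club of all $\delta$ such that $h_\alpha<\delta$ for all $\alpha<\delta$. Let $R$ be the tree of sequences that extend no $y_\delta$ with $\delta\in S\cap C$. By $\Diamond_S$ it has no cofinal branch in $V[G]$, so it is null. Take $j$ as in (2), and an injective regressive function $f$ on $S\cap(0,j]$. In $N$ choose $\sigma$ of length $j$ with
\[\sigma(f(\delta))=y_\delta\rs h_{f(\delta)}\quad\text{for all }\delta\in S\cap C\cap(0,j].\]
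Then $r_\sigma$ forces $\dot t\cap{}^j2\subseteq R$. Extending $r_\sigma$ to decide this level gives $U\subseteq R$ with $(j,U)\in\U_i$. But $U$ is disjoint from ${}^j2\setminus R$, a contradiction.
\end{proof}

\begin{cor}
If two inaccessibles are consistent, then it is consistent that the first inaccessible $\lambda$ satisfies the hypotheses of both \cite{CS} and \cite{FL}, while no $\lambda$-linked, $\lambda$-strategically complete, $\lambda$-bounding forcing adds a $\lambda$-real. So the conclusion of the Main Theorem is independent of those hypotheses.
\end{cor}
\begin{proof}
Start with $L$ and its first two inaccessibles $\lambda<\kappa$. By \cite{Je}, there is a non-reflecting stationary $S\subseteq\lambda$, which we may take to consist of strong limit cardinals, and diamond holds on every stationary subset of every regular uncountable cardinal. So in $L$ both hypotheses hold, and so does the conclusion of the Main Theorem.

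Now force with $\mathrm{Col}(\lambda,<\kappa)$. The set $S$ keeps its properties. The forcing is $\kappa$-c.c. of size $\kappa$, so diamond on $\{\delta<\kappa:\cf(\delta)=\lambda\}$ still holds, and $\kappa$ is now $\lambda^+$. Apply Theorem \ref{levy}.
\end{proof}

\end{document}
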